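\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}

\theoremstyle{plain}
  \newtheorem{thm}{Theorem}
  \newtheorem{defn}{Definition}
  \newtheorem{prop}{Proposition}
\theoremstyle{definition}
  \newtheorem{example}{Example}
\theoremstyle{remark}
  \newtheorem{rem}{Remark}

\newcommand{\on}{\operatorname}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\can}{\mathrm{can}}

\title[Ricci flow, frames, and Poisson--Lie T-duality]{Ricci flow, frames, and a short proof of renormalizability of Poisson--Lie T-duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that Poisson--Lie T-duality, spectators included, commutes with the 1-loop renormalization group flow, by expanding the definition of curvature in a frame shared by the dual models.
\end{abstract}
\maketitle

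\section{Introduction}
Consider the 2-dimensional $\sigma$-model whose target carries a Riemannian metric $g$, a 2-form $b$, and a closed 3-form $H_0$. Put $h=g+b$ and $H=H_0+db$. At one loop its couplings run according to \cite{f,fv}
\begin{equation}\label{flow}
\frac{dh}{dt}=-2\on{Ric}_{(g,H)}+L_Xh+i_XH_0-d\alpha .
\end{equation}
Here $\on{Ric}_{(g,H)}$ is the Ricci tensor of the metric connection with torsion $-H$, and one is free to choose the vector field $X$ and the 1-form $\alpha$.

In the language of Courant algebroids, \eqref{flow} moves a generalized metric in an exact Courant algebroid \cite{str}, and $(X,\alpha)$ acts by an inner derivation. Two models are Poisson--Lie T-dual \cite{ks,s} when their generalized metrics are pulled back from a single one, which lives in a Courant algebroid that need not be exact. \v Severa and Valach \cite{sv1} proved that this duality is compatible with \eqref{flow}; the case without spectators had been treated in \cite{vks,ss}.

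What has to be shown is that $\on{Ric}_{(g,H)}$ is a pullback, up to an inner derivation. The difficulty is that the connection is not a pullback. We get around it by taking the trace of the curvature in a pulled-back frame. The definition of curvature then produces four terms. One is an inner derivation, one is a double Courant bracket, and the connection drops out of the sum of the other two. This is the whole proof (Proposition \ref{prop:key} and Theorems \ref{thm:exact} and \ref{thm:pl}). The appendix, which is not needed for it, shows that the same identity gives all three theorems of \cite{sv1} about the generalized Ricci tensor defined there.

The closest earlier work, and the shortest earlier proof that we know, is \cite{sv2}. It builds a generalized Ricci tensor out of a divergence operator, whose role was discovered by Garcia-Fernandez \cite{gf}. One then checks that the result is a tensor, computes its dependence on the divergence, pulls divergences back, and recovers $\on{Ric}_{(g,H)}$ from a divergence identity for Ricci tensors involving both connections with torsions $\pm H$. Here a single expansion replaces these steps. It uses one ordinary connection and no divergence or generalized connection. No two auxiliary choices are compared, since the inner derivation is one of the terms of the curvature. The gain is in the argument only: the tensor we arrive at is a special case of the one in \cite{sv2} (Remark \ref{rem:div}).

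Several ingredients come from elsewhere. The formula for the connection in terms of the bracket is due to Hitchin \cite{hit} (see also \cite{gu}). Writing the 1-loop $\beta$-function through brackets of a local basis is common in double field theory \cite{sie,hr}, and redundant global frames are used to study connections with torsion in \cite{ell}. Our one cancellation is a form of the fact that traces are parallel, which Cavalcanti, Pedregal and Rubio \cite{cpr} used to compare generalized Ricci tensors.

\section{Courant algebroids}
We begin by fixing conventions.

\begin{defn}[\cite{lwx}]
A \emph{Courant algebroid (CA)} consists of a vector bundle $E\to M$, a non-degenerate symmetric pairing $\la,\ra$ on its fibres, a bundle map $\rho:E\to TM$, and an $\R$-bilinear bracket on $\Gamma(E)$. Writing $x\cdot f:=\rho(x)f$, one requires for all $x,y,z\in\Gamma(E)$ and $f\in C^\infty(M)$
\begin{itemize}
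\item $[x,[y,z]]=[[x,y],z]+[y,[x,z]]$ and $\rho([x,y])=[\rho(x),\rho(y)]$,
\item $[x,fy]=f[x,y]+(x\cdot f)y$,
\item $x\cdot\la y,z\ra=\la[x,y],z\ra+\la y,[x,z]\ra$,
\item $\la[x,y]+[y,x],z\ra=z\cdot\la x,y\ra$.
\end{itemize}
\end{defn}
In particular $[x,y]=-[y,x]$ if $x$ and $y$ are orthogonal. The operators $[x,\cdot]$ are the \emph{inner derivations} of $E$. For an ordinary connection $\nabla$ on a vector bundle over $M$ we abbreviate $\nabla_{\rho(x)}$ to $\nabla_x$, so that its curvature on $\rho(x),\rho(y)$ is
$$R(x,y)=\nabla_x\nabla_y-\nabla_y\nabla_x-\nabla_{[x,y]}.$$

\begin{example}\label{ex:exact}
A closed 3-form $H_0$ turns $(T\oplus T^*)M$ into a CA, with $\rho(X,\alpha)=X$ and
\begin{align*}
\la(X,\alpha),(Y,\beta)\ra&=\alpha(Y)+\beta(X),\\
[(X,\alpha),(Y,\beta)]&=\bigl([X,Y],L_X\beta-i_Yd\alpha+H_0(X,Y,\cdot)\bigr).
\end{align*}
Up to isomorphism, these are the \emph{exact} CAs (see \cite{s}). For a 2-form $b$, the map $(X,\alpha)\mapsto(X,\alpha+i_Xb)$ is an isomorphism from the CA of $H_0+db$ to that of $H_0$.
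\end{example}

As $E$ need not be trivial, we allow frames to be redundant.
\begin{defn}
A \emph{frame} of $E$ is a family of pairs $a_k,a^k\in\Gamma(E)$, with locally finite supports, such that $x=\la x,a^k\ra\,a_k$ for all $x\in E$.
\end{defn}
Repeated indices are always summed. Frames exist: take a pair of dual bases over each set of a locally finite trivializing cover, and multiply both by a cutoff function $\chi_j$ supported in that set, with $\sum_j\chi_j^2=1$.

\section{Generalized metric}
A \emph{generalized metric} is an orthogonal splitting $E=V_+\oplus V_-$ with $\pm\la,\ra$ positive definite on $V_\pm$. It is determined by $V_+$. We write $x_\pm$ for the components of $x\in E$. From now on $u$ denotes a section of $V_+$ and $v$ a section of $V_-$.

We record an infinitesimal deformation $S:V_+\to V_-$ of $V_+$ by the tensor $\la Su,v\ra$. For example, an inner derivation $[s,\cdot]$ gives $\la[s,u],v\ra$, which is a tensor because $\la u,v\ra=0$.

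In the CA of Example \ref{ex:exact}, the bundles $V_+$ and $V_-$ consist of the elements
$$u=(Y,h(Y,\cdot))\quad\text{and}\quad v=(Z,-h(\cdot,Z)),$$
where $h=g+b$ for a Riemannian metric $g$ and a 2-form $b$. A variation $dh/dt$ gives the tensor $(dh/dt)(Y,Z)$, and the formula for the bracket gives
$$\la[(X,\alpha),u],v\ra=(L_Xh+i_XH_0-d\alpha)(Y,Z).$$
Hence \eqref{flow} is the deformation of $V_+$ by
\begin{equation}\label{flow2}
-2\on{Ric}_{(g,H)}(\rho(u),\rho(v))+\la[(X,\alpha),u],v\ra .
\end{equation}

Let $D$ be the Levi-Civita connection of $g$. The metric connection with torsion $-H$ is given by $g(\nabla^\can_XY,Z)=g(D_XY,Z)-\frac12H(X,Y,Z)$. We transfer it to $V_-$ by the isomorphism $\rho:V_-\to TM$. This isomorphism takes $\la,\ra$ to $-2g$, so $\nabla^\can$ preserves $\la,\ra$.

\begin{prop}[\cite{hit,gu}]\label{prop:hit}
For a generalized metric in an exact CA we have $\nabla^\can_uv=[u,v]_-$.
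\end{prop}
\begin{proof}
By Example \ref{ex:exact} we may assume $b=0$ and $H_0=H$. Put $X^\flat=g(X,\cdot)$, and let $u=(X,X^\flat)$, $v=(Y,-Y^\flat)$, $w=(Z,-Z^\flat)$. Then
$$\la[u,v],w\ra=-g([X,Y],Z)-(L_XY^\flat)(Z)-dX^\flat(Y,Z)+H(X,Y,Z).$$
Substitute $[X,Y]=D_XY-D_YX$ and
\begin{align*}
(L_XY^\flat)(Z)&=g(D_XY,Z)+g(Y,D_ZX),\\
dX^\flat(Y,Z)&=g(D_YX,Z)-g(Y,D_ZX).
\end{align*}
The result is $-2g(D_XY,Z)+H(X,Y,Z)=\la\nabla^\can_uv,w\ra$.
\end{proof}

\section{Ricci tensor in a frame}
Let $E$ be any CA with a frame $a_k,a^k$ and a generalized metric. The sections $e_k:=(a_k)_-$ and $e^k:=(a^k)_-$ satisfy
\begin{equation}\label{frame}
y=\la y,e^k\ra\,e_k\qquad\text{for all }y\in V_-.
\end{equation}
Thus the trace of an endomorphism $T$ of $V_-$ is $\la Te_k,e^k\ra$.

\begin{defn}
For $u\in\Gamma(V_+)$ and $v\in\Gamma(V_-)$ we set
\begin{equation}\label{K}
K_{V_+}(u,v):=-e_k\cdot\la[u,e^k],v\ra-[u,e_k]_-\cdot\la e^k,v\ra-\la[[u,e_k]_+,e^k],v\ra .
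\end{equation}
\end{defn}
What matters about this expression is that it contains no connection.

\begin{prop}\label{prop:key}
Let $\nabla$ be a connection on $V_-$ preserving $\la,\ra$, and let $s_\nabla:=-\nabla_{e_k}e^k\in\Gamma(V_-)$. Then
\begin{multline}\label{key}
\bigl\la[u,\nabla_{e_k}e^k]-\nabla_{e_k}[u,e^k]_--\nabla_{[u,e_k]_-}e^k-[[u,e_k]_+,e^k],\,v\bigr\ra\\
=K_{V_+}(u,v)+\la[s_\nabla,u],v\ra .
\end{multline}
\end{prop}
\begin{proof}
The first term on the left is $\la[s_\nabla,u],v\ra$, as $u\perp s_\nabla$. The fourth is the last term of \eqref{K}. For the other two, write $\dot y:=[u,y]_-$ for $y\in\Gamma(V_-)$. This operator obeys the Leibniz rule and preserves the pairing, so applying it to \eqref{frame} gives $\la y,\dot e^k\ra e_k+\la y,e^k\ra\dot e_k=0$ for all $y$, that is,
$$e_k\otimes\dot e^k+\dot e_k\otimes e^k=0.$$
Now $\la\nabla_xy,v\ra=x\cdot\la y,v\ra-\la y,\nabla_xv\ra$, and the last term is a linear function of the tensor $x\otimes y$. Therefore
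$$\la\nabla_{e_k}\dot e^k+\nabla_{\dot e_k}e^k,v\ra=e_k\cdot\la\dot e^k,v\ra+\dot e_k\cdot\la e^k,v\ra,$$
which accounts for the first two terms of \eqref{K}.
\end{proof}

\begin{thm}\label{thm:exact}
For any frame and any generalized metric in an exact CA,
$$\on{Ric}_{(g,H)}(\rho(u),\rho(v))=K_{V_+}(u,v)+\la[s,u],v\ra,\qquad s=-\nabla^\can_{e_k}e^k.$$
\end{thm}
\begin{proof}
Let $\nabla=\nabla^\can$. Since it preserves the pairing, its Ricci tensor is
$$\la R(e_k,u)v,e^k\ra=\la R(u,e_k)e^k,v\ra,$$
and by definition
$$R(u,e_k)e^k=\nabla_u\nabla_{e_k}e^k-\nabla_{e_k}\nabla_ue^k-\nabla_{[u,e_k]_-}e^k-\nabla_{[u,e_k]_+}e^k.$$
Proposition \ref{prop:hit} turns the derivatives along $u$ and $[u,e_k]_+$ into brackets. After pairing with $v$ we get the left-hand side of \eqref{key}.
\end{proof}

\begin{rem}\label{rem:div}
Put $\on{div}v:=e_k\cdot\la v,e^k\ra$. Commuting $\rho(u)$ past $\rho(e_k)$ in $u\cdot\on{div}v$, one finds
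$$K_{V_+}(u,v)=\on{div}[u,v]_--u\cdot\on{div}v-\on{Tr}_{V_-}[[\,\cdot\,,u]_+,v]_-.$$
This is the generalized Ricci tensor of \cite{sv2} for this divergence, with $V_+$ and $V_-$ exchanged. We shall not use this fact.
\end{rem}

\section{Poisson--Lie T-duality commutes with the 1-loop flow}
Let $E\to M$ be a CA and $\phi:M'\to M$ a smooth map. We call a CA structure on $\phi^*E$, with the pulled-back pairing, a \emph{pullback} of $E$ if
\begin{equation}\label{pull}
[\phi^*x,\phi^*y]=\phi^*[x,y],\qquad(\phi^*x)\cdot\phi^*f=\phi^*(x\cdot f)
\end{equation}
for all $x,y\in\Gamma(E)$ and $f\in C^\infty(M)$. The second condition says that $\phi_*\rho(\phi^*x)=\rho(x)$.

Suppose now that two surjective submersions $\phi_i:M_i\to M$ are given, together with pullbacks $\phi_i^*E$ that are exact. A generalized metric $V_+\subset E$ then yields generalized metrics $\phi_i^*V_+$, hence $\sigma$-models with targets $M_1$ and $M_2$. These are called \emph{Poisson--Lie T-dual}, and $M$ is the space of spectators.

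\begin{thm}\label{thm:pl}
In this situation, fix a frame of $E$. For every generalized metric $V_+\subset E$ the expression $K_{V_+}$ is a tensor, and deforming $V_+$ by $-2K_{V_+}$ deforms both $\phi_1^*V_+$ and $\phi_2^*V_+$ by the renormalization group flow \eqref{flow}, with suitable $(X_i,\alpha_i)\in\Gamma(\phi_i^*V_-)$.
\end{thm}
\begin{proof}
Let $\phi=\phi_i$, and give $\phi^*E$ the frame $\phi^*a_k,\phi^*a^k$. Every operation in \eqref{K} commutes with $\phi^*$, by \eqref{pull}, so
\begin{equation}\label{nat}
\phi^*\bigl(K_{V_+}(u,v)\bigr)=K_{\phi^*V_+}(\phi^*u,\phi^*v).
\end{equation}
By Theorem \ref{thm:exact}, $-2K_{\phi^*V_+}$ is the tensor \eqref{flow2} on $M_i$, with $(X_i,\alpha_i)=2s$. As $\phi$ is onto, \eqref{nat} shows that $-2K_{V_+}$ is also a tensor, and that its pullback is \eqref{flow2}.
\end{proof}

In particular, if a family $V_+(t)$ has velocity $-2K_{V_+(t)}$, then both families $\phi_i^*V_+(t)$ solve \eqref{flow}, and they are dual at all times. This is the compatibility statement of \cite{sv1}. As there, existence of solutions is a separate matter, for which see \cite{ssv}.

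\begin{rem}
Without spectators $M$ is a point, $E$ is a Lie algebra, and only one term of \eqref{K} survives:
$$K_{V_+}(u,v)=-\la[[u,e_k]_+,e^k],v\ra.$$
The flow of $V_+$ is then the ordinary differential equation found in \cite{sst}.
\end{rem}

\appendix
\section{The generalized Ricci tensor of a compatible connection}
Let $E$ be an arbitrary CA with a generalized metric and a frame. A connection $\nabla$ on $E$ is \emph{compatible} if it preserves $\la,\ra$ and $V_\pm$. For such a connection set
$$c(x,y,z):=\la[x,y]-\nabla_xy+\nabla_yx,z\ra-\la\nabla_zx,y\ra.$$
By the last two axioms of a CA, this is skew in $(y,z)$ and in $(x,y)$. It is visibly $C^\infty(M)$-linear in $z$, so $c\in\Gamma(\bigwedge^3E^*)$; up to sign it is the torsion of \cite{gu}. Define $c(x,y)\in\Gamma(E)$ by $\la c(x,y),z\ra=c(x,y,z)$. With its two diagrams written out, the generalized Ricci tensor of \cite{sv1} is
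$$\on{GRic}^{(\nabla)}_{V_+}(u,v)=\la R(e_k,u)v,e^k\ra-c\bigl(v,c(u,e_k)_+,e^k\bigr)+(\nabla_{e_k}c)(u,v,e^k).$$
Each term is a trace of a tensor, so it does not depend on the frame. Parts (1)--(3) below are Theorems 1--3 of \cite{sv1}.

\begin{thm}
For every compatible connection,
\begin{equation}\label{GK}
\on{GRic}^{(\nabla)}_{V_+}(u,v)=K_{V_+}(u,v)+\la[s_\nabla,u],v\ra.
\end{equation}
For $A\in\Omega^1(M,\mathfrak{so}(V_-))$, define $s(A)\in\Gamma(V_-)$ by $\la s(A),v\ra=\on{Tr}_{V_-}\bigl(x\mapsto A(\rho(x))v\bigr)$. Then the following hold.
\begin{enumerate}
\item If $\nabla'$ is also compatible and $A=(\nabla'-\nabla)|_{V_-}$, then
$$\on{GRic}^{(\nabla')}_{V_+}(u,v)-\on{GRic}^{(\nabla)}_{V_+}(u,v)=\la[s(A),u],v\ra.$$
\item If $E$ is exact and $A=\nabla|_{V_-}-\nabla^\can$, then
$$\on{GRic}^{(\nabla)}_{V_+}(u,v)=\on{Ric}_{(g,H)}(\rho(u),\rho(v))+\la[s(A),u],v\ra.$$
\item For any smooth map $\phi:M'\to M$ and any pullback $\phi^*E$,
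$$\on{GRic}^{(\phi^*\nabla)}_{\phi^*V_+}=\phi^*\on{GRic}^{(\nabla)}_{V_+}.$$
\end{enumerate}
\end{thm}
\begin{proof}
For $u\in\Gamma(V_+)$ and $x,y\in\Gamma(V_-)$, the definition of $c$ gives
$$[u,y]_-=\nabla_uy+c(u,y)_-,\qquad[u,x]_+=c(u,x)_+-\nabla_xu.$$
Using the first formula three times, and then the second, we get
\begin{align*}
&\bigl\la[u,\nabla_xy]-\nabla_x[u,y]_--\nabla_{[u,x]_-}y-[[u,x]_+,y],\,v\bigr\ra\\
&\quad=\la R(u,x)y,v\ra+c(u,\nabla_xy,v)-\bigl\la\nabla_x(c(u,y)),v\bigr\ra-c([u,x]_+,y,v)\\
&\quad=\la R(u,x)y,v\ra-(\nabla_xc)(u,y,v)-c\bigl(c(u,x)_+,y,v\bigr).
\end{align*}
Put $x=e_k$, $y=e^k$ and sum. The last line becomes $\on{GRic}^{(\nabla)}_{V_+}(u,v)$, by the skew-symmetries of $R$ and $c$, and the first becomes the left-hand side of \eqref{key}. This proves \eqref{GK}.

Adding $A$ to a connection on $V_-$ adds $-A(\rho(e_k))e^k=s(A)$ to $s_\nabla$. So (1) is the difference of two copies of \eqref{GK}, and (2) is the difference of \eqref{GK} and Theorem \ref{thm:exact}. For (3) use the pulled-back frame. Equation \eqref{nat} holds for any pullback, and $s_{\phi^*\nabla}=\phi^*s_\nabla$ because $\phi_*\rho(\phi^*e_k)=\rho(e_k)$. By \eqref{GK}, the two tensors in (3) agree on pulled-back sections, and these span every fibre.
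\end{proof}

\begin{thebibliography}{99}
\bibitem{cpr} G. R. Cavalcanti, J. Pedregal, R. Rubio, \emph{On the equivalence of generalized Ricci curvatures}, arXiv:2406.06695.
\bibitem{ell} K. D. Elworthy, Y. Le Jan, X.-M. Li, \emph{On the geometry of diffusion operators and stochastic flows}, Lecture Notes in Math. 1720, Springer, 1999.
\bibitem{fv} B. E. Fridling, A. E. M. van de Ven, \emph{Renormalization of generalized two-dimensional nonlinear $\sigma$-models}, Nucl. Phys. B 268 (1986), 719.
\bibitem{f} D. Friedan, \emph{Nonlinear models in $2+\epsilon$ dimensions}, Phys. Rev. Lett. 45 (1980), 1057.
\bibitem{gf} M. Garcia-Fernandez, \emph{Ricci flow, Killing spinors, and T-duality in generalized geometry}, Adv. Math. 350 (2019), 1059--1108.
\bibitem{gu} M. Gualtieri, \emph{Branes on Poisson varieties}, arXiv:0710.2719.
\bibitem{hr} F. Hassler, T. Rochais, \emph{$O(D,D)$-covariant two-loop $\beta$-functions and Poisson-Lie T-duality}, arXiv:2011.15130.
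\bibitem{hit} N. Hitchin, \emph{Brackets, forms and invariant functionals}, Asian J. Math. 10 (2006), 541--560.
\bibitem{ks} C. Klim\v c\'\i k, P. \v Severa, \emph{Dual non-Abelian duality and the Drinfeld double}, Phys. Lett. B 351 (1995), 455.
\bibitem{lwx} Z.-J. Liu, A. Weinstein, P. Xu, \emph{Manin triples for Lie bialgebroids}, J. Differential Geom. 45 (1997), 547--574.
\bibitem{s} P. \v Severa, \emph{Poisson-Lie T-duality and Courant algebroids}, Lett. Math. Phys. 105 (2015), 1689.
\bibitem{sv1} P. \v Severa, F. Valach, \emph{Ricci flow, Courant algebroids, and renormalization of Poisson--Lie T-duality}, Lett. Math. Phys. 107 (2017), arXiv:1610.09004.
\bibitem{sv2} P. \v Severa, F. Valach, \emph{Courant algebroids, Poisson-Lie T-duality, and type II supergravities}, Comm. Math. Phys. 375 (2020), 307, arXiv:1810.07763.
\bibitem{ss} K. Sfetsos, K. Siampos, \emph{Quantum equivalence in Poisson-Lie T-duality}, JHEP 06 (2009), 082, arXiv:0904.4248.
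\bibitem{sst} K. Sfetsos, K. Siampos, D. C. Thompson, \emph{Renormalization of Lorentz non-invariant actions and manifest T-duality}, arXiv:0910.1345.
\bibitem{sie} W. Siegel, \emph{Superspace duality in low-energy superstrings}, Phys. Rev. D 48 (1993), 2826.
\bibitem{str} J. Streets, \emph{Generalized geometry, T-duality, and renormalization group flow}, arXiv:1310.5121.
\bibitem{ssv} J. Streets, C. Strickland-Constable, F. Valach, \emph{Ricci flow on Courant algebroids}, Commun. Contemp. Math. 28 (2026), 2550037, arXiv:2402.11069.
\bibitem{vks} G. Valent, C. Klim\v c\'\i k, R. Squellari, \emph{One loop renormalizability of the Poisson-Lie sigma models}, Phys. Lett. B 678 (2009), 143.
\end{thebibliography}

\end{document}
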